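\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb,epigraph}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\probm}{\mathcal{P}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\aux}{\mathcal{N}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\transient}{\mathtt{Transience}}

\title{Strategy Complexity of Borel Objectives in Countable MDPs and Stochastic Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Strategy Complexity of Borel Objectives}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[200]{Theory of computation~Random walks and Markov chains}
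\ccsdesc[100]{Mathematics of computing~Probability and statistics}
\keywords{Markov decision processes, Stochastic games, Borel objectives, Strategy complexity}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
The memory requirements of good strategies in countable Markov decision processes (MDPs) and stochastic games have so far been determined one objective at a time. We give a theorem that applies to all Borel objectives. It shows that chance and simultaneous moves together cost at most $(1+o(1))\log_2 n$ bits of memory at step $n$, beyond a step counter.
\begin{enumerate}
\item If $m(n)$ memory modes at step $n$ suffice to win non-stochastic turn-based games with a given Borel objective, and $\sum_n 1/f(n)<\eps$, then $m(n)f(n)$ modes suffice to play $\eps$-optimally in every countable concurrent stochastic game.
\item This is tight for every $m$, even in acyclic finitely branching MDPs. If $\sum_n 1/f(n)=\infty$ then, for some such objective, all randomized strategies with $O(m(n)f(n))$ modes attain probability zero from a state of positive value.
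\item For tail objectives, the upper bound extends to uniformly $\eps$-optimal strategies, almost surely winning strategies and optimal strategies in MDPs. It also extends to expected tail payoffs.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}
\epigraph{In the practical use of our intellect, forgetting is as important a function as recollecting.}{\textit{William James (1890) \cite{James}}}

James leaves open how much one may safely forget. The answer depends on the goal, and one would expect it to depend just as much on the environment. A player who can force a win only has to avoid mistakes. A player who is exposed to chance has to weigh risks, and every detail of the past may affect the weights.

We prove that the second player needs to remember only one more number than the first. This number is the probability of success that he still promises to achieve. It has to be stored with a precision of slightly more than $\log_2 n$ binary digits at step $n$, whatever the goal is, and in general no lower precision will do.

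\smallskip
{\bf\noindent Background.}
Stochastic games model a controller, Max, who interacts with an adversary, Min, and with chance. In each step both players pick an action, and the next transition is drawn from a distribution that depends on these actions. If Min has no choices then the game is a Markov decision process (MDP). Transitions carry colors, and an objective is a set of infinite color sequences. Its \emph{strategy complexity} is the amount of memory and randomization that Max needs in order to come within $\eps$ of the value.

On countably infinite state spaces this question has been studied separately for each objective. In MDPs, memoryless strategies suffice for reachability \cite{Ornstein}. Kiefer, Mayr, Shirmohammadi and Totzke showed the same for $\transient$, which asks that every state be visited only finitely often \cite{KMST21}. B\"uchi and parity objectives need a step counter and one bit \cite{KMST19,KMST20}. Mean payoff and total payoff thresholds need more than a step counter with finite memory, and the upper bounds in \cite{MM21} store the exact sum of the rewards. Less is known about games. The bounds for B\"uchi and $\transient$ carry over when Min has finite action sets \cite{KMST25}. With infinite action sets, a step counter with finite memory is useless even for reachability \cite{KMST22}.

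The theory of \emph{non-stochastic} turn-based games is much more developed. There, positionality and finite memory bounds have been characterized for general objectives by means of monotone universal graphs \cite{Ohlmann23,CO23}. Existing lifting theorems do not carry this theory over to our setting. For instance, \cite{BBL21} requires all local interactions to be determined, and \cite{DM26} lifts from finite MDPs to finite games.

\smallskip
{\bf\noindent Growth of Memory.}
By the lower bounds just mentioned, a general theorem has to allow unbounded memory. We therefore grant Max a step counter and measure the number $m(n)$ of memory modes that he uses at step $n$. This is the usual measure for mean payoff in finite stochastic games, where the strategies of Mertens and Neyman \cite{MN81} use $O(n)$ modes and $O(\log n)$ modes are known to suffice \cite{HIN25}; see also \cite{HIK16}. In a countable game, the number of histories of length $n$ can be arbitrarily large or infinite, so it is not clear a priori that any bound exists.

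\smallskip
{\bf\noindent Our contributions.}
\begin{enumerate}
\item We show that every memory bound $m$ for a Borel objective in non-stochastic turn-based games yields the bound $mf$ in all countable concurrent stochastic games, provided that $\sum_n 1/f(n)<\eps$ (\cref{thm:transfer}). Nothing else is assumed about the objective, and both players may have infinitely many actions. The theorem holds for deterministic public memory and, separately, for randomized private memory.

Non-stochastic games are a special case. Hence, for every Borel objective, they determine the strategy complexity in stochastic games up to an additive $(1+o(1))\log_2 n$ bits (\cref{cor:bits}).
\item For tail payoffs we obtain a single strategy with $O(mf)$ modes that is $\eps$-optimal from every state and after every history (\cref{thm:tail}). For tail objectives, the same bound follows for almost surely winning strategies in games and for optimal strategies in MDPs, where they exist (\cref{cor:optimal}).
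\item We prove that the product $mf$ and the convergence of $\sum_n 1/f(n)$ are both necessary, already in MDPs with one state per step (\cref{thm:lower}).
\item In MDPs, $\transient$ can replace the step counter. If an objective needs finite memory in non-stochastic games, then its conjunction with $\transient$ needs only finitely many modes at each state (\cref{thm:transience}).
\end{enumerate}
The upper bound combines three ideas from earlier work. The promises come from Martin's proof of the determinacy of Blackwell games \cite{Martin98,MS98}. Meka and Zuckerman \cite{MZ13} shrink monotone branching programs by merging nodes with similar acceptance probabilities. Ohlmann \cite{Ohlmann23} extracts structure from positionality by letting a player choose a vertex from a set. We merge histories with similar promises, and let a winning strategy in an auxiliary non-stochastic game choose which of the merged histories Max should act on. For the lower bound we analyze how well a small memory can follow a point under a sequence of random monotone maps (\cref{lem:tracking}). Streaming lower bounds of a similar flavor are known for the majority of coin tosses \cite{BGW20}.

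\section{Preliminaries}\label{sec:prelim}

We write $\dist(X)$ for the set of probability distributions on a countable set $X$. Fix a set $C$ of \emph{colors}. The set $C^\omega$ carries the product of the discrete topologies.

\smallskip
\noindent{\bf Games and MDPs.}
A \emph{game} $\game$ has a countable set $S$ of states. At state $s$, Max has a countable set $A(s)\neq\emptyset$ of actions and Min has an arbitrary set $B(s)\ne\emptyset$ of actions. For each $a\in A(s)$ there is a countable set $E(s,a)$ of \emph{transitions}. These sets are pairwise disjoint, and $E(s)\eqdef\bigcup_a E(s,a)$. Every transition has a color and a target state. If the players choose $a$ and $b$ then a transition is drawn from $p(s,a,b)\in\dist(E(s,a))$. We assume that each transition in $E(s,a)$ has positive probability for some $b$. The usual concurrent games are the case where a transition consists of the current state, both actions and the next state.

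A game is \emph{finitely branching} if all sets $E(s)$ are finite. It is \emph{turn-based} if Min may react to Max's action, i.e., $B(s)$ is a product $\prod_{a\in A(s)}B(s,a)$ and $p(s,a,b)$ depends on $b$ only through $b(a)$. This includes the games in which only one player has a choice at each state. An \emph{MDP} is a game in which all sets $B(s)$ are singletons. A \emph{non-stochastic game} is a turn-based game with $B(s,a)=E(s,a)$ in which $p(s,a,b)$ is the Dirac distribution on $b(a)$. So in each step of a non-stochastic game Max picks an action, and then Min picks one of its transitions.

\smallskip
\noindent{\bf Strategies and Probability Measures.}
A \emph{run} $s_0e_1e_2\cdots$ consists of a state and consecutive transitions. A \emph{history} $h=s_0e_1\cdots e_n$ is a finite prefix of a run. Its length is $|h|\eqdef n$ and its final state is $\last(h)$. Step $n$ leads from time $n-1$ to time $n$.

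A strategy $\sigma$ of Max maps each history $h$ to an element of $\dist(A(\last(h)))$. A strategy $\pi$ of Min maps $h$ to an element of $B(\last(h))$. Randomization does not help Min against a fixed $\sigma$, since a randomized strategy is a mixture of deterministic ones. The induced measure on runs from $s_0$ is $\probm_{s_0,\sigma,\pi}$, with expectation $\ex_{s_0,\sigma,\pi}$. We omit subscripts that are clear from the context. The distribution of the next transition after $h$, if Min plays $b$, is
\[
q_\sigma(h,b)\ \eqdef\ \sum_{a}\sigma(h)(a)\cdot p(\last(h),a,b).
\]

\noindent{\bf Strategy Classes.}
A \emph{bound} is a function $m:\N\to\N\setminus\{0\}$. An \emph{$m$-strategy} has at most $m(n)$ memory modes at time $n$, and a fixed initial mode. At time $n$, in state $s$ and mode $\mu$, it draws an action from a distribution that depends only on $(n,s,\mu)$. After the resulting transition $e$, it draws the next mode from a distribution that depends only on $(n,\mu,e)$. Min does not see the modes. The strategy is \emph{public} if all memory updates are Dirac, so that the mode is a function of the history. It is \emph{deterministic} if the action choices are Dirac as well. An \emph{$O(m)$-strategy} is a $Km$-strategy for some constant $K$.

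\smallskip
\noindent{\bf Objectives.}
A \emph{payoff} is a Borel function $\varphi:C^\omega\to[0,1]$. An \emph{objective} is a Borel set $W\subseteq C^\omega$, which we identify with its indicator function. Both are evaluated on the color sequences of runs. A payoff is \emph{tail} if $\varphi(cw)=\varphi(w)$ for all $c\in C$ and $w\in C^\omega$.

\smallskip
\noindent{\bf Optimal and $\eps$-optimal Strategies.}
For a Borel function $\varphi$ from runs to $[0,1]$, let $\val_\varphi(s)\eqdef\sup_\sigma\inf_\pi\ex_{s,\sigma,\pi}(\varphi)$. We never need this to coincide with the upper value. A strategy $\sigma$ is \emph{$\eps$-optimal} from $s$ if $\inf_\pi\ex_{s,\sigma,\pi}(\varphi)\ge\val_\varphi(s)-\eps$, and \emph{optimal} if this holds with $\eps=0$. It wins $W$ \emph{almost surely} if $\probm_{s,\sigma,\pi}(W)=1$ for all $\pi$, and \emph{surely} if all runs consistent with it satisfy $W$.

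\begin{definition}\label{def:memory}
An objective $W$ has \emph{non-stochastic memory $m$} if, in every non-stochastic game and from every state where Max can win $W$ surely, some deterministic $m$-strategy wins $W$ surely.
\end{definition}

\section{Promise Functions}\label{sec:promise}

In this section we replace the guarantee of a strategy by two conditions. One of them concerns single steps, and the other holds on every run. The first lemma is essentially due to Martin \cite{Martin98}; see also \cite{MS98,FS22}. As we allow arbitrary action sets for Min, we give a proof in \cref{app:promise}.

\begin{lemma}\label{lem:martin}
Let $\varphi$ be a Borel function from the runs starting in $s_0$ to $[0,1]$, and let $v=0$ or $0<v<\val_\varphi(s_0)$. There are a strategy $\sigma$ and a function $D$ from the histories starting in $s_0$ to $[0,1]$ such that $D(s_0)=v$ and
\begin{align}
D(h)\ &\le\ \sum_e q_\sigma(h,b)(e)\cdot D(he) &&\text{for all $h$ and all $b\in B(\last(h))$,}\label{eq:local}\\
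\limsup_{n\to\infty}D(s_0e_1\cdots e_n)\ &\le\ \varphi(s_0e_1e_2\cdots)&&\text{for all runs.}\label{eq:limit}
\end{align}
If the game is turn-based then $\sigma$ can be chosen deterministic.
\end{lemma}

We call $D(h)$ the \emph{promise} at $h$. For events, we can arrange that Max wins as long as his promise stays positive.

\begin{lemma}\label{lem:tree}
Let $Y$ be a Borel set of runs and $0<v<\val_Y(s_0)$. There are a strategy $\sigma$ and a $[0,1]$-valued function $D$ with $D(s_0)=v$ that satisfy \eqref{eq:local}, such that $T\eqdef\{h\mid D(h)>0\}$ has the following properties.
\begin{enumerate}
\item $T$ is closed under prefixes, and each history in $T$ has a one-step extension in $T$.
\item Every run whose prefixes all lie in $T$ belongs to $Y$.
\item If all sets $B(s)$ are finite then $T$ has finitely many histories of each length.
\end{enumerate}
If the game is turn-based then $\sigma$ can be chosen deterministic.
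\end{lemma}
\begin{proof}
Apply \cref{lem:martin} with some $v'\in(v,\val_Y(s_0))$ to obtain $\sigma$ and $D'$. Let $\eta_0>\eta_1>\cdots$ be a sequence with $\eta_0=v'-v$ and a positive limit. We build $T$ inductively, starting with $s_0\in T$. We put $D(h)\eqdef D'(h)-\eta_{|h|}$ on $T$ and $D(h)\eqdef 0$ elsewhere.

Let $h\in T$ have length $n$, and let $F\eqdef\{e\mid D'(he)>\eta_{n+1}\}$. For every $b$,
\[
\sum_{e\in F}q_\sigma(h,b)(e)\,\bigl(D'(he)-\eta_{n+1}\bigr)\ \ge\ D'(h)-\eta_{n+1}\ >\ D(h)\ >\ 0.
\]
If there are only finitely many $b$, we shrink $F$ to a finite set for which all these sums still exceed $D(h)$. Then we add $he$ to $T$ for all $e\in F$. This gives \eqref{eq:local} and items 1 and 3. Along a run that stays in $T$ we have $\limsup D'\ge\lim_n\eta_n>0$, so item 2 follows from \eqref{eq:limit}.
\end{proof}

\section{Small Memory for Borel Objectives}\label{sec:transfer}

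The strategy $\sigma$ of \cref{lem:tree} may depend on the entire history. We now let Max forget the history and keep only a rounded promise. In each step he acts on some \emph{virtual} history that fits the current state and this promise. Rounding loses little probability. However, a run that is pieced together from infinitely many virtual histories need not satisfy the objective. Choosing the virtual histories so that it does is a non-stochastic game, which Max can win with perfect recall, and hence with small memory.

\begin{theorem}\label{thm:transfer}
Let $W$ be a Borel objective, and let $m,f$ be bounds with $\sum_{n\ge1}1/f(n)<\eps$. Let $\game$ be a game with initial state $s_0$.
\begin{enumerate}
\item If $W$ has non-stochastic memory $m$ then Max has a public $mf$-strategy that is $\eps$-optimal from $s_0$. If $\game$ is turn-based then this strategy can be chosen deterministic.
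\item Let $\delta\ge0$. Suppose that whenever Max can win $W$ surely in a non-stochastic game, some $m$-strategy guarantees $W$ with probability at least $1-\delta$. Then Max has an $mf$-strategy that is $(\eps+\delta)$-optimal from $s_0$.
\end{enumerate}
If Min has finite action sets in $\game$, in particular if $\game$ is an MDP, then the assumptions on $W$ are needed only for finitely branching non-stochastic games.
\end{theorem}
\begin{proof}
We may assume that $\val_W(s_0)>\eps$. Let $\Lambda\eqdef\sum_{n\ge1}1/f(n)$ and $v\eqdef\val_W(s_0)-\eps+\Lambda$. Take $\sigma$, $D$ and $T$ from \cref{lem:tree}. For $h\in T$ define
\[
\cell(h)\ \eqdef\ \bigl(|h|,\ \last(h),\ \lceil f(|h|)\cdot D(h)\rceil\bigr).
\]
We identify a cell with the set of histories in $T$ that are mapped to it. In a cell $(n,s,k)$ we have $1\le k\le f(n)$, and any two promises differ by less than $1/f(n)$.

\smallskip
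\noindent{\bf The auxiliary game.}
We define a non-stochastic game $\aux$ whose states are the cells. The actions of Max at a cell are the histories $y$ in that cell. The transitions of action $y$ are the pairs $(y,e)$ with $ye\in T$. The transition $(y,e)$ has the color of $e$ and the target $\cell(ye)$. By \cref{lem:tree}, every action has a transition, and $\aux$ is finitely branching if Min has finite action sets in $\game$.

Max wins $W$ surely in $\aux$ from $\cell(s_0)$. He first plays $s_0$, and after each transition $(y,e)$ he plays $ye$. The resulting colors are those of a run of $\game$ that stays in $T$, so they satisfy $W$. By assumption, Max has an $m$-strategy $\tau$ in $\aux$ that guarantees $W$ with probability at least $1-\delta$. In item 1, $\tau$ is deterministic and we put $\delta=0$.

\smallskip
\noindent{\bf The strategy in $\game$.}
At time $n$, Max stores a number $k\le f(n)$ and a mode $\mu$ of $\tau$. Initially, $k$ is taken from $\cell(s_0)$ and $\mu$ is the initial mode. In state $s$ he proceeds as follows.
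\begin{itemize}
\item He lets $\tau$ choose an action $y_n$ at the cell $(n,s,k)$ in mode $\mu$, and he plays $\sigma(y_n)$. This is possible since $\last(y_n)=s$.
\item Let $e$ be the resulting transition. If $y_ne\in T$ then he takes the new $k$ from $\cell(y_ne)$, and he updates $\mu$ as $\tau$ does on the transition $(y_n,e)$.
\item If $y_ne\notin T$ then we say that the simulation \emph{fails}. The new mode is arbitrary, and so is his behavior in modes that do not describe a cell.
\end{itemize}
If $\tau$ is deterministic then $y_n$ is a function of $(n,s,k,\mu)$. So this is a public $mf$-strategy, and it is deterministic if $\sigma$ is. If $\tau$ randomizes then the update refers to the random choice $y_n$. However, given the past and Max's action $a$, the transition $e$ is independent of $y_n$, and $e$ determines $a$. Thus the update can redraw $y_n$ from its conditional distribution given $(n,s,k,\mu,a)$. This yields an $mf$-strategy with the same distribution of runs against every strategy of Min.

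\smallskip
\noindent{\bf The probability of failure.}
Fix a strategy $\pi$ of Min in $\game$. Let $V_n\eqdef D(y_n)$ if the simulation has not failed by time $n$, and $V_n\eqdef0$ otherwise. Suppose that it has not failed by time $n$, and let $e$ be the next transition. Either $y_{n+1}$ lies in the cell of $y_ne$, or $D(y_ne)=0$. In both cases
\[
V_{n+1}\ \ge\ D(y_ne)-1/f(n+1).
\]
Given the past and $y_n$, the transition $e$ has distribution $q_\sigma(y_n,b)$, where $b$ is the action of $\pi$. So \eqref{eq:local} implies $\ex(V_{n+1})\ge\ex(V_n)-1/f(n+1)$. Since $V_0=v$ and $V_n\le1$, we obtain
\begin{equation}\label{eq:nofail}
\probm(\text{the simulation never fails})\ \ge\ \inf_n\ex(V_n)\ \ge\ v-\Lambda\ =\ \val_W(s_0)-\eps.
\end{equation}

\noindent{\bf Runs without failure.}
Define a randomized strategy of Min in $\aux$ as follows. After transitions $(y_0,e_1),\dots,(y_{n-1},e_n)$ and action $y_n$, she draws $e$ from $q_\sigma(y_n,\pi(s_0e_1\cdots e_n))$. She plays $(y_n,e)$ if $y_ne\in T$, and an arbitrary transition otherwise. The run of $\aux$ under $\tau$ and this strategy can be coupled with the run of $\game$ so that both have the same colors unless the simulation fails. The run of $\aux$ violates $W$ with probability at most $\delta$. With \eqref{eq:nofail}, the run of $\game$ satisfies $W$ with probability at least $\val_W(s_0)-\eps-\delta$.
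\end{proof}

Let $f_\eps(n)\eqdef\lceil K(n+1)\ln^2(n+2)/\eps\rceil$, where the absolute constant $K$ is large enough to ensure $\sum_{n\ge1}1/f_\eps(n)<\eps$. For fixed $\eps$ we have $\log_2f_\eps(n)=(1+o(1))\log_2n$.

\begin{corollary}\label{cor:bits}
Let $W$ be a Borel objective and $0<\eps<1$. If Max has $\eps$-optimal $m$-strategies in all non-stochastic games, then he has $2\eps$-optimal $mf_\eps$-strategies in all games. If the former can be chosen deterministic, then he has $\eps$-optimal deterministic $mf_\eps$-strategies in all turn-based games.
\end{corollary}
\begin{proof}
Apply \cref{thm:transfer}(2) with $\delta=\eps$. In a non-stochastic game, a deterministic strategy that guarantees a positive probability wins surely. So the second claim follows from \cref{thm:transfer}(1).
\end{proof}

Conversely, any bound for all games, or for all turn-based games, is a bound for non-stochastic games. Thus the two settings differ by at most $(1+o(1))\log_2n$ bits.

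\smallskip
\noindent{\bf Examples.}
The \emph{residual} of a word $u\in C^*$ is $\{w\mid uw\in W\}$. The next lemma is a version with a step counter of the upper bound by Colcombet, Fijalkow and Horn \cite{CFH14}. Its proof is in \cref{app:transfer}.

\begin{lemma}\label{lem:chains}
Let $W$ be closed. Suppose that, for every $n$, the residuals of the words of length $n$ can be partitioned into at most $m(n)$ chains under inclusion. Then the condition of \cref{def:memory} holds in finitely branching games. If there are only finitely many residuals for each length then $W$ has non-stochastic memory $m$.
\end{lemma}

\begin{corollary}\label{cor:examples}
Max has $\eps$-optimal public $O(f_\eps)$-strategies in the following cases.
\begin{enumerate}
\item The objective is $\omega$-regular, and the game is arbitrary.
\item The objective is closed, its residuals for each length are linearly ordered, and Min has finite action sets. Examples are keeping all partial sums of real rewards nonnegative, and obtaining a discounted sum of bounded rewards that is at least a given threshold.
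\end{enumerate}
\end{corollary}
\begin{proof}
A non-stochastic game becomes an ordinary game graph if we insert a vertex of Min after each action. For a parity objective we give the extra edges the least significant priority. Parity games are positionally determined \cite{EJ91}. So an objective recognized by a deterministic parity automaton with $k$ states has non-stochastic memory $k$, and item 1 follows from \cref{thm:transfer}. For item 2, use \cref{lem:chains} with $m=1$.
\end{proof}

The bound in item 2 does not depend on the rewards, although the accumulated reward can take infinitely many values after a single step.

\section{Strategy Complexity of Tail Payoffs}\label{sec:tail}

The strategies of \cref{thm:transfer} are tied to one initial state, and they give up once the simulation fails. For tail payoffs Max can make a new promise instead. We call a public strategy \emph{subgame $\eps$-optimal} if, after every history $h$ from every initial state, its continuation is $\eps$-optimal from $\last(h)$. In particular, such a strategy is uniformly $\eps$-optimal.

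\begin{theorem}\label{thm:tail}
Let $\varphi$ be a tail payoff such that $\{\varphi>t\}$ has non-stochastic memory $m$ for every rational $t$. Let $\sum_n1/f(n)<\infty$ and $\eps>0$. In every game, Max has a subgame $\eps$-optimal public $O(mf)$-strategy. If the game is turn-based then it can be chosen deterministic.
\end{theorem}
\begin{proof}
Fix a rational $\eta\in(0,\eps/7]$. After multiplying $f$ by a constant, we have $\sum_{n\ge1}1/f(n)\le\eta$. Apply \cref{lem:martin} at every state $s$ with $v=\max\{0,\val(s)-\eta\}$. This defines $\sigma$ and $D$ on all histories.

Call a history $y$ \emph{good} if $D(y)\ge\val(\last(y))-2\eta$. Histories of length $0$ are good. Let $y$ be good, and let $e\in E(\last(y))$ have target $s'$. We put $y\oplus e\eqdef ye$ if $ye$ is good, and $y\oplus e\eqdef s'$ otherwise. The second case is a \emph{restart}, and then $D(y\oplus e)\ge D(ye)+\eta$. For $n\ge1$ and a good history $y$ of any length, let
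\[
\cell_n(y)\ \eqdef\ (n,\last(y),x)\qquad\text{where } x\eqdef\lfloor f(n)D(y)\rfloor/f(n).
\]
We call $x$ the \emph{level} of the cell.

\smallskip
\noindent{\bf The auxiliary games.}
Let $t\in\eta\Z$ be such that some cell has level at least $t+\eta$. By \eqref{eq:local}, every history extends to a run along which $D$ does not decrease any more. So by \eqref{eq:limit} there is a word $c_1c_2\cdots$ with payoff above $t$.

The states of the non-stochastic game $\aux_t$ are the cells of level at least $t+\eta$, and fresh states $u_n,w_n$ for $n\in\N$. At the fresh states Max has a single action. From $u_n$, Min can move to $u_{n+1}$ or to any cell of $\aux_t$ with first component $n+1$. From $w_n$ she can only move to $w_{n+1}$. These transitions have color $c_{n+1}$. At a cell with first component $n$, Max picks a good history $y$ in that cell. Min can then take a transition $(y,e)$ with the color of $e$ to $\cell_{n+1}(ye)$, provided that $ye$ is good and this cell is a state of $\aux_t$. She can also move to $w_{n+1}$ with color $c_{n+1}$.

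Max wins $\{\varphi>t\}$ surely from $u_0$. At the first cell he picks any history, and after a transition $(y,e)$ he picks $ye$. If the run stays among the cells from then on, its payoff is at least $t+\eta$, by \eqref{eq:limit} and since $\varphi$ is tail. Every other run ends with a suffix of $c_1c_2\cdots$. Let $\tau_t$ be a deterministic $m$-strategy that wins $\{\varphi>t\}$ surely from $u_0$.

\smallskip
\noindent{\bf The strategy.}
At time $n\ge1$ and state $s$, Max stores a triple $(x,t,\mu)$. Here $(n,s,x)$ is a cell, $t\in\eta\Z$ satisfies $t+\eta\le x\le t+4\eta$, and $\mu$ is a mode of $\tau_t$. These are at most $4(f(n)+1)m(n)$ modes. Let $y_n$ be the action of $\tau_t$ at this cell in mode $\mu$, and let $y_0$ be the initial state. Max plays $\sigma(y_n)$. After transition $e$ he stores the level $x'$ of the cell $X'\eqdef\cell_{n+1}(y_n\oplus e)$.
\begin{itemize}
\item If $n\ge1$, there is no restart, and $t+\eta\le x'\le t+4\eta$, then he keeps $t$ and updates $\mu$ as $\tau_t$ does on $(y_n,e)$.
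\item Otherwise he \emph{resets}. He takes the $t'\in\eta\Z$ with $t'+2\eta\le x'<t'+3\eta$, and the mode that $\tau_{t'}$ has after the path $u_0\cdots u_nX'$.
\end{itemize}
This defines the mode, and a good history $y_n$, after every history of length $n$.

\smallskip
\noindent{\bf The attained payoff.}
Fix a history $h$ of length $k$ and a strategy of Min, and consider the continuation after $h$. As in the proof of \cref{thm:transfer}, for $n\ge k$,
\[
\ex\bigl(D(y_{n+1})\mid\text{past}\bigr)\ \ge\ D(y_n)+\eta\cdot\probm(\text{restart in step }n+1\mid\text{past})-1/f(n+1).
\]
Since $D$ is bounded, the expected number of restarts is finite. By submartingale convergence, $D(y_n)$ converges almost surely to a limit $D_\infty$, and
\[
\ex(D_\infty)\ \ge\ D(y_k)-\eta\ \ge\ \val(\last(h))-3\eta.
\]
The stored levels converge to $D_\infty$ as well. After the first step, a reset without a restart requires the level to have moved by more than $\eta$ since the previous reset. So almost surely there is a last reset, with some threshold $t$. The colors after it form a suffix of the colors of a run of $\aux_t$ that starts in $u_0$ and is consistent with $\tau_t$. As $\varphi$ is tail, $\varphi>t\ge D_\infty-4\eta$. Hence $\ex(\varphi)\ge\val(\last(h))-7\eta$.
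\end{proof}

For example, let $\varphi$ be the lim inf mean payoff of rewards in $[0,1]$. Rounding the rewards to multiples of $1/K$ changes $\varphi$ by at most $1/K$. After rounding, each set $\{\varphi>t\}$ is a strict mean-payoff objective with integer weights. Such objectives are positional on arbitrary game graphs \cite{OS26}; the extra edges from the proof of \cref{cor:examples} get weight $0$. Thus $O(n\log^2n)$ public modes suffice for the expected mean payoff in every countable concurrent game.

\begin{corollary}\label{cor:optimal}
Let $W$ be a tail objective with non-stochastic memory $m$, and let $\sum_n1/f(n)<\infty$.
\begin{enumerate}
\item In every game, a single public $O(mf)$-strategy wins almost surely from all states where this is possible. If the game is turn-based then it can be chosen deterministic.
\item In every MDP, a single deterministic $O(mf)$-strategy is optimal from all states that have an optimal strategy.
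\end{enumerate}
\end{corollary}
\begin{proof}
For item 1, let $Z$ be the set of states from which Max can win almost surely. Restrict the game to $Z$ and to those actions of Max whose transitions all lead to $Z$. Since $W$ is tail, an almost surely winning strategy uses only such actions along the histories that it can produce. So all states of the restricted game have value $1$. Take a subgame $\frac12$-optimal strategy for it from \cref{thm:tail}. Against any strategy of Min, the conditional probability of $W$ given the first $n$ steps is at least $\frac12$. By L\'evy's zero-one law it converges almost surely to the indicator of $W$. Hence $W$ has probability $1$.

For item 2 we use the conditioned MDP of \cite{KMSW17,KMST21}. Let $Z$ be the set of states of positive value that have an optimal strategy. At $s\in Z$, keep the actions that preserve the value in expectation and lead only to states in $Z$ or of value $0$. Optimal strategies use only these actions while they are in $Z$. Now multiply the probability of each transition from $s$ to $s'$ by $\val(s')/\val(s)$, and delete the transitions of probability $0$. This yields an MDP on $Z$.

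Let a strategy of this MDP induce the measure $\probm'$ from $s$, and the measure $\probm$ in the original MDP. Under $\probm$, the values of the visited states form a martingale with some limit $V$, and $\probm'$ has density $V/\val(s)$ with respect to $\probm$. The value of the current state is at least the conditional probability of $W$. So, by L\'evy's law, $V=1$ almost surely on $W$. Therefore $\probm'(W)=\probm(W)/\val(s)$. Hence the strategy is optimal iff it wins almost surely in the conditioned MDP, and item 1 applies.
\end{proof}

\section{A Matching Lower Bound in MDPs}\label{sec:lower}

In \cref{thm:transfer} the rounding errors add up to $\sum_n1/f(n)$. One might hope that they cancel if Max rounds at random, at least when there is no adversary. We show that no method of storing information avoids this loss.

\begin{theorem}\label{thm:lower}
Let $m,f$ be bounds with $\sum_n1/f(n)=\infty$. There are a closed objective $W$ with non-stochastic memory $m$ and an acyclic finitely branching MDP with initial state $s_0$ such that
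\begin{itemize}
\item $\val_W(s_0)\ge\frac12$, and
\item every $O(mf)$-strategy attains $W$ with probability $0$ from $s_0$.
\end{itemize}
\end{theorem}

First we construct a tracking problem on which small memory incurs a constant error. Then we repeat it infinitely often in an MDP.

\smallskip
\noindent{\bf The Tracking Problem.}
Let $m_0,\dots,m_N$ and $g_1,\dots,g_N$ be positive integers with $1\le\sum_t1/g_t\le2$. Put $L\eqdef8\prod_tg_t$ and $\ell_t\eqdef\lceil L/\sqrt{g_t}\rceil$, so that $L^2/g_t\le\ell_t^2\le4L^2/g_t$. All of the following random choices are independent.
\begin{itemize}
\item The starting point $X_0$ is uniform in $\{1,\dots,L\}$.
\item For $1\le t\le N$, draw an offset $O_t$ uniformly from $\{0,\dots,\ell_t-1\}$ and fair bits $\xi_{t,k}$ for $k\in\Z$. They define the nondecreasing map
\[
G_t(x)\ \eqdef\ O_t+\ell_t\cdot(k+\xi_{t,k})\qquad\text{where }k\eqdef\lfloor(x-O_t)/\ell_t\rfloor.
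\]
Thus $G_t$ cuts $\Z$ into blocks and sends each block to one of the two grid points that delimit it. Let $X_t\eqdef G_t(X_{t-1})$. We restrict $G_t$ to the finitely many possible values of $X_{t-1}$.
\item For $0\le t\le N$, the letter $Z_t$ is uniform in $\{1,\dots,m_t\}$.
\end{itemize}
A \emph{tracker} is a sequence $M_0,\dots,M_N$ of random variables with two properties. First, $M_0$ is a function of $(X_0,Z_0)$, and $M_t$ is a function of $(M_{t-1},G_t,Z_t)$ for $t\ge1$. Second, for each $t\ge1$ there are sets $Q_t(1),\dots,Q_t(m_t)$ of average size at most $g_t$ such that $M_t\in Q_t(Z_t)$.

\begin{lemma}\label{lem:tracking}
There is an absolute constant $c>0$ with the following property. For every tracking problem there is an integer interval $I=\{a,\dots,a+R\}$ with $R\ge1$ such that every tracker and every function $y$ satisfy
\[
\ex\,|\bar X-y(M_N)|\ \ge\ cR,
\]
where $\bar X$ is the point of $I$ nearest to $X_N$.
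\end{lemma}
\begin{proof}
For every $x$, the displacement $G_t(x)-x$ is uniform in $\{-\ell_t+1,\dots,\ell_t\}$. Hence $X_0$ and the increments $X_t-X_{t-1}$ are independent. Since $L^2+\sum_t\ell_t^2\le9L^2$, it follows that
\begin{equation}\label{eq:moments}
\probm(X_t=x)\le1/L,\qquad \ex(X_N-\ex X_N)^2\le9L^2,\qquad\ex(X_N-\ex X_N)^4\le3(9L^2)^2.
\end{equation}
For random variables $X,H$ and $i\in\{1,2\}$, let $\Delta_i(X\mid H)\eqdef\ex|X-X'|^i$, where $X'$ is a conditionally independent copy of $X$ given $H$. With $F_H(\theta)\eqdef\probm(X\le\theta\mid H)$, we have for integer-valued $X$
\[
\Delta_1(X\mid H)=2\sum_{\theta\in\Z}\ex\bigl(F_H(\theta)(1-F_H(\theta))\bigr),\qquad\Delta_2(X\mid H)=2\,\ex\operatorname{Var}(X\mid H).
\]
If $M$ is a function of $H$ then $F_M(\theta)=\ex(F_H(\theta)\mid M)$. Therefore
\begin{equation}\label{eq:forget}
\Delta_1(X\mid M)=\Delta_1(X\mid H)+2\sum_\theta\ex\bigl(F_H(\theta)-F_M(\theta)\bigr)^2,
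\end{equation}
and $\Delta_2(X\mid M)\ge\Delta_2(X\mid H)$ by the law of total variance. We show that each step increases one of $\gamma_t\eqdef\Delta_1(X_t\mid M_t)$ and $\beta_t\eqdef\Delta_2(X_t\mid M_t)$, and decreases neither.

\smallskip
\noindent{\bf Applying the map.}
Let $H_t\eqdef(M_{t-1},G_t,Z_t)$. Let $X,X'$ be conditionally independent copies of $X_{t-1}$ given $M_{t-1}$, independent of the random choices of step $t$. Then $G_t(X)$ and $G_t(X')$ are conditionally independent copies of $X_t$ given $H_t$. Let $\delta_t\eqdef\probm(G_t(X)\ne G_t(X'))$.

For $x\ge x'$, the difference $G_t(x)-G_t(x')$ is nonnegative and has mean $x-x'$. Given $O_t$, its variance is $\ell_t^2/2$ if $x$ and $x'$ lie in different blocks. If they lie in the same block then it is $0$. Hence
\[
\Delta_1(X_t\mid H_t)=\gamma_{t-1}\qquad\text{and}\qquad\Delta_2(X_t\mid H_t)\ge\beta_{t-1}+\delta_t\ell_t^2/2.
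\]
Since $M_t$ is a function of $H_t$, both sequences $\gamma_t$ and $\beta_t$ are nondecreasing, and
\begin{equation}\label{eq:case-two}
\delta_t>\tfrac1{16}\quad\Longrightarrow\quad\beta_t\ge\beta_{t-1}+L^2/(32g_t).
\end{equation}

\noindent{\bf Forgetting.}
Suppose that $\delta_t\le\frac1{16}$. We show that then $H_t$ usually pins down $X_t$, while $M_t$ does not. Let $\alpha$ be the value of $x\mapsto\probm(X_t=x\mid H_t)$ at the point $X_t$. Then $\ex(\alpha)=1-\delta_t$, so $\probm(\alpha<\frac34)\le\frac14$ by Markov's inequality. Let $\med(\mu)$ be the least $\theta$ with $\probm(X_t\le\theta\mid M_t=\mu)\ge\frac12$, and let $r$ be the integer $L/(8g_t)$. As $Z_t$ is independent of $X_t$, \eqref{eq:moments} gives
\[
\probm\bigl(|X_t-\med(M_t)|<r\bigr)\ \le\ \frac1{m_t}\sum_{z}\sum_{\mu\in Q_t(z)}\probm\bigl(|X_t-\med(\mu)|<r\bigr)\ \le\ g_t\cdot\frac{2r}L\ =\ \frac14.
\]
So with probability at least $\frac12$ we have both $\alpha\ge\frac34$ and $|X_t-d|\ge r$, where $d\eqdef\med(M_t)$. Consider the conditional distribution functions of $X_t$ on this event. If $X_t\ge d+r$ then $F_{H_t}(\theta)\le\frac14$ and $F_{M_t}(\theta)\ge\frac12$ for $d\le\theta<d+r$. If $X_t\le d-r$ then $F_{H_t}(\theta)\ge\frac34$ and $F_{M_t}(\theta)<\frac12$ for $d-r\le\theta<d$. So the last term of \eqref{eq:forget} is at least $2\cdot\frac12\cdot\frac r{16}$, and
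\begin{equation}\label{eq:case-one}
\delta_t\le\tfrac1{16}\quad\Longrightarrow\quad\gamma_t\ge\gamma_{t-1}+L/(128g_t).
\end{equation}

\noindent{\bf The final error.}
Since $\sum_t1/g_t\ge1$, \eqref{eq:case-two} and \eqref{eq:case-one} imply that $\gamma_N\ge L/256$ or $\beta_N\ge L^2/64$. By H\"older's inequality and \eqref{eq:moments}, $\beta_N^3\le\gamma_N^2\cdot16\cdot3(9L^2)^2$. So in both cases $\gamma_N\ge c_0L$ for an absolute constant $c_0>0$. By the triangle inequality, $\ex|X_N-y(M_N)|\ge\gamma_N/2\ge c_0L/2$.

Let $\kappa\eqdef\lceil10/c_0\rceil$, let $a_0$ be an integer nearest to $\ex X_N$, and let $I\eqdef\{a_0-\kappa L,\dots,a_0+\kappa L\}$. Then $|X_N-\bar X|\le(X_N-a_0)^2/(4\kappa L)$. By \eqref{eq:moments}, $\ex|X_N-\bar X|\le10L/(4\kappa)\le c_0L/4$. The claim follows with $R=2\kappa L$ and $c\eqdef c_0/(8\kappa)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
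The MDP has the states $0,1,2,\dots$, with $s_0\eqdef0$, and all transitions from $n-1$ lead to $n$. The color of such a transition records $n$, the action of Max, and the random outcomes of that step.

In step $n$, chance draws a letter $z_n$ uniformly from $\{1,\dots,m(n)\}$. The action of Max in step $n+1$ includes a \emph{guess} of $z_n$. In addition, the steps are grouped into consecutive phases $j=1,2,\dots$. Suppose that phase $j$ begins with step $n$. Put $m_t\eqdef m(n+t)$ and $g_t\eqdef(j+1)f(n+t)$. Let $N$ be least with $\sum_{t=1}^N1/g_t\ge1$, which exists since $\sum_n1/f(n)$ diverges. This defines a tracking problem with $Z_t\eqdef z_{n+t}$. Let $I=\{a,\dots,a+R\}$ be its interval from \cref{lem:tracking}.

Step $n$ draws $X_0$, and step $n+t$ draws $G_t$ for $1\le t\le N$. In step $n+N+1$, the last of the phase, Max also makes a \emph{bid} $y\in I$. Chance then draws $\theta$ uniformly from $\{a+1,\dots,a+R\}$ and tosses a fair coin. The phase is a \emph{success} if $\theta\le\min\{y,X_N\}$, or if $\theta>y$ and the coin shows heads. Given $X_N$ and $y$, the probability of success is
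\begin{equation}\label{eq:bid}
\frac{\bar X-a+R}{2R}-\frac{|\bar X-y|}{2R}.
\end{equation}
Let $p_j$ be the expectation of the first term in phase $j$. Put $b_j\eqdef\sum_{i\le j}p_i-cj/4-b$, for a constant $b>0$ chosen below. The objective $W$ consists of the color sequences of those runs from $s_0$ in which all guesses are right and, for every $j$, at least $b_j$ of the first $j$ phases are successes. This set is closed.

\smallskip
\noindent{\bf Non-stochastic memory.}
A nonempty residual of a word of length $n\ge1$ is determined by $z_n$, the number $k$ of successes so far, and the current point $x=X_t$ if a phase is under way. So there are finitely many residuals for each length. Fix $z_n$, and let $(k,x)\le(k',x')$ lexicographically. Under any common continuation, the second pair has at least as many successes as the first at the end of the current phase. For $k=k'$ this holds because the maps $G_t$ and the condition for success are monotone. For $k<k'$ it holds because a phase adds at most one success. Later phases contribute equally to both. Thus the residuals with the same $z_n$ form a chain, and the empty residual can be added to any chain. By \cref{lem:chains}, $W$ has non-stochastic memory $m$.

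\smallskip
\noindent{\bf The value.}
With perfect recall, Max guesses right and bids $\bar X$. The phases then succeed independently with probabilities $p_j$. By Hoeffding's inequality, $W$ is violated with probability at most $\sum_j\exp(-2(cj/4+b)^2/j)\le e^{-cb}\sum_je^{-c^2j/8}$. We choose $b$ so that this is at most $\frac12$.

\smallskip
\noindent{\bf Strategies with small memory.}
Consider a $Kmf$-strategy. We can draw in advance, independently, an action for every $(n,s,\mu)$ and a next mode for every $(n,\mu,e)$, since no run consults one of these entries twice. So the strategy is a mixture of deterministic $Kmf$-strategies, and we may assume that it is deterministic.

Fix a phase $j\ge K$, beginning with step $n$, and condition on the history before it. Let $M_t$ be the mode at time $n+t$ if the guesses of $Z_0,\dots,Z_t$ are all right, and $M_t\eqdef\bot$ otherwise. The guess of $Z_t$ is a function of the mode at time $n+t$. Hence $M_0$ is a function of $(X_0,Z_0)$, and $M_t$ is a function of $(M_{t-1},G_t,Z_t)$. Let $Q_t(z)$ consist of $\bot$ and the modes that guess $z$. These sets have average size at most $Kf(n+t)+1\le g_t$, so the $M_t$ form a tracker.

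Call the phase \emph{clean} if it is a success and $M_N\neq\bot$. Unless $M_N=\bot$, the bid is a function of $M_N$. By \eqref{eq:bid} and \cref{lem:tracking}, the phase is clean with conditional probability at most $p_j-c/2$. By the strong law for bounded martingale differences, almost surely the number of clean phases among the first $j$ is at most $\sum_{i\le j}p_i-cj/2+o(j)$. This is less than $b_j$ for large $j$. On a run that satisfies $W$, every success is clean. So $W$ has probability $0$.
\end{proof}

\section{Transience in Place of a Step Counter}\label{sec:transience}

Our strategies need the step counter to make the rounding errors summable. On transient runs, the precision can depend on the state instead. We show this with a variant of the cost argument that was used for $\transient$ in \cite{KMST21}. A strategy has \emph{no step counter} if its action choices and memory updates do not depend on the time.

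\begin{theorem}\label{thm:transience}
Let $W$ be a Borel objective. Suppose that whenever Max can win $W$ surely in a non-stochastic game, he can do so with a deterministic strategy that has finitely many modes and no step counter. Then for every MDP, initial state $s_0$ and $\eps>0$, there is a deterministic $\eps$-optimal strategy for $W\cap\transient$ that has no step counter and uses finitely many modes at each state.
\end{theorem}
\begin{proof}
Let $v^*$ be the value of $s_0$ for $W\cap\transient$. We may assume that $v^*>\eps$. Let $\eta\eqdef\eps/5$, and fix a strategy that attains more than $v^*-\eta$. Enumerate the states as $r_1,r_2,\dots$. Choose $N_i\ge1$ such that, under this strategy, the transient runs with more than $N_i$ visits to $r_i$ have probability at most $\eta2^{-i}$. Let $\cost(r_i)\eqdef\eta2^{-i}/N_i$. The cost of a history or run is the sum of the costs of the targets of its transitions. Then the set $Y$ of runs that satisfy $W$ and have cost at most $\eta$ has value above $v\eqdef v^*-2\eta$.

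Apply \cref{lem:tree} to $Y$ and $v$. Every $h\in T$ extends to a run in $Y$, so $\cost(h)\le\eta$. Put $D^*(h)\eqdef D(h)+\cost(h)$, and for $h\in T$ let
\[
\cell(h)\ \eqdef\ \bigl(\last(h),\ \lceil2D^*(h)/\cost(\last(h))\rceil\bigr).
\]
Each state has finitely many cells. With these cells, define $\aux$ and the strategy in the MDP as in the proof of \cref{thm:transfer}. Max still wins $W$ surely in $\aux$, and we take $\tau$ with finitely many modes and no step counter. The resulting strategy has the required form, and all runs without failure satisfy $W$.

Let $V_n\eqdef D^*(y_n)$ as long as the simulation has not failed. If it fails on a transition $e$ after $y_n$, then from time $n+1$ on we let $V$ have the constant value $D^*(y_ne)=\cost(y_ne)\le2\eta$. In both cases, if $e$ has target $s'$,
\[
V_{n+1}\ \ge\ D(y_ne)+\cost(y_n)+\cost(s')/2.
\]
Let $C_n$ be the cost of the actual run up to time $n$ or up to the failure, whichever comes first. By \eqref{eq:local}, $V_n-C_n/2$ is a submartingale. Since $V_n$ is bounded, $\ex(\lim_nC_n)<\infty$. All states have positive cost, so almost every run without failure is transient. Finally,
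\[
v-\eta\ \le\ V_0\ \le\ \ex(V_n)\ \le\ \probm(\text{no failure by time }n)+2\eta.
\]
So the strategy attains $W\cap\transient$ with probability at least $v-3\eta=v^*-\eps$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every Borel objective, the memory needed in countable concurrent stochastic games exceeds that needed in non-stochastic turn-based games by at most $(1+o(1))\log_2n$ bits. In the worst case, this overhead arises already in MDPs. Thus every upper bound for non-stochastic games on infinite graphs, in the sense of \cref{def:memory}, now yields one for stochastic games.

For particular objectives the overhead can be much smaller, and our theorems do not subsume the memoryless and 1-bit strategies of \cite{Ornstein,KMST19,KMST21,KMST25}. For MDPs we obtain an upper bound that is tight in the worst case, but not for each objective. We leave open whether the strategy complexity of every Borel objective in MDPs has a similar description.

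\begin{thebibliography}{10}

\bibitem{BBL21}
B.~Bordais, P.~Bouyer, and S.~Le~Roux.
\newblock From local to global determinacy in concurrent graph games.
\newblock In {\em FSTTCS}, 2021. arXiv:2107.04081.

\bibitem{BGW20}
M.~Braverman, S.~Garg, and D.~P. Woodruff.
\newblock The coin problem with applications to data streams.
\newblock In {\em FOCS}, 2020.

\bibitem{CO23}
A.~Casares and P.~Ohlmann.
\newblock Characterising memory in infinite games.
\newblock In {\em ICALP}, 2023. arXiv:2209.12044.

\bibitem{CFH14}
T.~Colcombet, N.~Fijalkow, and F.~Horn.
\newblock Playing safe.
\newblock In {\em FSTTCS}, 2014.

\bibitem{DM26}
M.~Dantam and R.~Mayr.
\newblock Mean-payoff-parity and lifting strategies from {MDPs} to 2-player stochastic games.
\newblock arXiv:2606.19324, 2026.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
\newblock Tree automata, mu-calculus and determinacy.
\newblock In {\em FOCS}, 1991.

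\bibitem{FS22}
J.~Flesch and E.~Solan.
\newblock Stochastic games with general payoff functions.
\newblock arXiv:2208.12096, 2022.

\bibitem{HIK16}
K.~A. Hansen, R.~Ibsen-Jensen, and M.~Kouck\'y.
\newblock The {Big Match} in small space.
\newblock In {\em SAGT}, 2016.

\bibitem{HIN25}
K.~A. Hansen, R.~Ibsen-Jensen, and A.~Neyman.
\newblock Stochastic games with limited public memory.
\newblock arXiv:2505.02623, 2025.

\bibitem{James}
W.~James.
\newblock {\em The Principles of Psychology}, volume~1.
\newblock Henry Holt, 1890.

\bibitem{Kechris}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{KMST19}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
\newblock {B\"uchi} objectives in countable {MDPs}.
\newblock In {\em ICALP}, 2019. arXiv:1904.11573.

\bibitem{KMST20}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
\newblock Strategy complexity of parity objectives in countable {MDPs}.
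\newblock In {\em CONCUR}, 2020.

\bibitem{KMST21}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
\newblock Transience in countable {MDPs}.
\newblock In {\em CONCUR}, 2021. arXiv:2012.13739.

\bibitem{KMST22}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
\newblock Strategy complexity of reachability in countable stochastic 2-player games.
\newblock arXiv:2203.12024, 2022.

\bibitem{KMST25}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
\newblock Strategy complexity of {B\"uchi} and transience objectives in concurrent stochastic games.
\newblock In {\em EC}, 2025. arXiv:2404.15483.

\bibitem{KMSW17}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and D.~Wojtczak.
\newblock Parity objectives in countable {MDPs}.
\newblock In {\em LICS}, 2017. arXiv:1704.04490.

\bibitem{MS98}
A.~Maitra and W.~Sudderth.
\newblock Finitely additive stochastic games with {Borel} measurable payoffs.
\newblock {\em International Journal of Game Theory}, 1998.

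\bibitem{Martin75}
D.~A. Martin.
\newblock Borel determinacy.
\newblock {\em Annals of Mathematics}, 1975.

\bibitem{Martin98}
D.~A. Martin.
\newblock The determinacy of {Blackwell} games.
\newblock {\em Journal of Symbolic Logic}, 1998.

\bibitem{MM21}
R.~Mayr and E.~Munday.
\newblock Strategy complexity of mean payoff, total payoff and point payoff objectives in countable {MDPs}.
\newblock In {\em CONCUR}, 2021. arXiv:2107.03287.

\bibitem{MZ13}
R.~Meka and D.~Zuckerman.
\newblock Pseudorandom generators for polynomial threshold functions.
\newblock {\em SIAM Journal on Computing}, 2013. arXiv:0910.4122.

\bibitem{MN81}
J.-F. Mertens and A.~Neyman.
\newblock Stochastic games.
\newblock {\em International Journal of Game Theory}, 1981.

\bibitem{Ohlmann23}
P.~Ohlmann.
\newblock Characterizing positionality in games of infinite duration over infinite graphs.
\newblock {\em TheoretiCS}, 2023. arXiv:2205.04309.

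\bibitem{OS26}
P.~Ohlmann and M.~Skrzypczak.
\newblock Positionality in {$\Sigma^0_2$} and a completeness result.
\newblock {\em Logical Methods in Computer Science}, 2026. arXiv:2309.17022.

\bibitem{Ornstein}
D.~Ornstein.
\newblock On the existence of stationary optimal strategies.
\newblock {\em Proceedings of the American Mathematical Society}, 1969.

\end{thebibliography}

\appendix

\section{Missing Proofs from \cref{sec:promise}}\label{app:promise}

We use Borel determinacy in the following form \cite{Martin75}, \cite[Theorem 20.5]{Kechris}. In an infinite two-player game of perfect information, with arbitrary discrete sets of moves and a Borel winning set, one of the players has a winning strategy.

\begin{proof}[Proof of \cref{lem:martin}]
For $v=0$ take $D=0$. Otherwise fix a strategy $\sigma$ with $v^+\eqdef\inf_\pi\ex_{s_0,\sigma,\pi}(\varphi)>v$. Following \cite{Martin98}, consider a game between players I and II whose positions are pairs $(h,x)$ with $x\in(0,1]$. It starts at $(s_0,v)$. At $(h,x)$, player I picks a function $d:E(\last(h))\to[0,1]$ such that
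\[
\sum_eq_\sigma(h,b)(e)\cdot d(e)\ \ge\ x\qquad\text{for all }b\in B(\last(h)).
\]
Player II picks a transition $e$ with $d(e)>0$, and the next position is $(he,d(e))$. Both players always have a legal move. A play determines a run $\rho$ and numbers $x_0,x_1,\dots$, and I wins iff $\limsup_nx_n\le\varphi(\rho)$. This condition is Borel.

Suppose that II has a winning strategy. Choose numbers $\delta_n>0$ with $v+2\sum_n\delta_n<v^+$. We define a strategy $\pi$ of Min and numbers $x(h)$ by induction on $h$. Some histories will be \emph{tracked}. Such a history comes with a finite play $P_h$ that is consistent with the strategy of II and ends at $(h,x(h))$. The history $s_0$ is tracked, with $x(s_0)=v$. If $h$ is not tracked then $x(h)\eqdef1$, the action $\pi(h)$ is arbitrary, and no extension of $h$ is tracked.

Let $h$ be tracked, with $|h|=n$. For each transition $e$ put
\[
u(e)\ \eqdef\ \inf\bigl(\{1\}\cup\{d(e)\mid d\text{ is legal after $P_h$ and II answers $d$ with $e$}\}\bigr).
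\]
There is an action $b$ with $\sum_eq_\sigma(h,b)(e)\,u(e)\le x(h)+\delta_n$. Otherwise $d\eqdef\max\{0,u-\delta_n\}$ would be legal, and the answer $e$ of II would satisfy $u(e)\le d(e)=u(e)-\delta_n$. Let $\pi(h)\eqdef b$. If $u(e)=1$ then $he$ is not tracked. If $u(e)<1$, choose a legal $d$ that is answered with $e$ and satisfies $d(e)\le u(e)+\delta_n$. Then $he$ is tracked, and $P_{he}$ extends $P_h$ by $d$ and $e$. In both cases $x(he)\le u(e)+\delta_n$.

Let $h_n$ be the random history of length $n$ under $\sigma$ and $\pi$. By construction, $x(h_n)-2\sum_{i<n}\delta_i$ is a bounded supermartingale, so $x(h_n)$ converges almost surely. Moreover, $\varphi\le\limsup_nx(h_n)$ on every run. Indeed, either $x(h_n)=1$ eventually, or the plays $P_{h_n}$ form an infinite play that II wins. Hence $\ex_{s_0,\sigma,\pi}(\varphi)\le v+2\sum_n\delta_n<v^+$, a contradiction.

So I has a winning strategy. Under it, each history $h$ occurs in at most one position $(h,x)$. Let $D(h)\eqdef x$ if there is such a position, and $D(h)\eqdef0$ otherwise. Then \eqref{eq:local} holds because the moves of I are legal. Along each run, either $D$ is eventually $0$ or the run stems from a play that I wins. This gives \eqref{eq:limit}.

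Finally, let the game be turn-based and $s=\last(h)$. Min can minimize separately for each action of Max, so \eqref{eq:local} implies
\[
D(h)\ \le\ \sum_a\sigma(h)(a)\cdot\inf_b\sum_ep(s,a,b)(e)\,D(he).
\]
Thus the infimum is at least $D(h)$ for some action $a$. Replacing $\sigma(h)$ by this action preserves \eqref{eq:local}, and \eqref{eq:limit} does not involve $\sigma$.
\end{proof}

\section{Missing Proofs from \cref{sec:transfer}}\label{app:transfer}

\begin{proof}[Proof of \cref{lem:chains}]
Consider a non-stochastic game in which Max can win $W$ surely from $s_0$. For a history $h$ from $s_0$, let $R(h)$ be the residual of its color sequence. Under either assumption of the lemma, the histories of each length have finitely many residuals. Call $h$ \emph{winning} if Max can win $R(h)$ surely from $\last(h)$. Consider the winning histories of length $n$ that end in $s$ and whose residual lies in the $i$-th chain. If there are any, let $h(n,s,i)$ be one with the least residual.

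The modes of our strategy are the indices of the chains, and the initial mode is the index of the chain of $W$. At time $n$, in state $s$ and mode $i$, let $h\eqdef h(n,s,i)$. Max plays the first action of a deterministic strategy that wins $R(h)$ surely from $s$. For the resulting transition $e$, the history $he$ is winning. The new mode is the index of the chain of $R(he)$.

By induction, $h(n,s,i)$ is always defined, and the residual of the actual history contains $R(h(n,s,i))$, which is nonempty. So every prefix of the color sequence extends to a word in $W$. Since $W$ is closed, the color sequence belongs to $W$.
\end{proof}

\end{document}
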